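# The probit likelihood is well conditioned: a short elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chak, Rico and Zanella proved that the unpenalized probit negative log-likelihood with Gaussian design has a bounded condition number when $d/n$ is small, with an explicit bound when $d/n\to0$. They use two separate empirical-process arguments. We derive both results from a single Chernoff bound, applied conditionally on the design. The proof is non-asymptotic, has explicit constants, and covers a larger range of $d/n$.

## 1. Setting and results

Let $d\ge1$ and $p=d+1\le n$. Let $(X_i,Y_i)_{i\le n}$ be independent copies of $(X,Y)\in\mathbb R^p\times\{-1,1\}$, where

$$X=(1,G),\qquad G\sim N(0,\mathrm{Id}_d),\qquad \mathbb P(Y=1\mid X)=\Phi(X\cdot\beta).$$

Here $\Phi$ is the distribution function of $Z\sim N(0,1)$. Write $\beta=(\beta_0,\beta')$ and $\gamma_0=|\beta'|$. In asymptotic statements, $\beta_0$ and $\gamma_0$ are fixed.

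The negative log-likelihood $-\sum_i\log\Phi(Y_iX_i\cdot\theta)$ has Hessian

$$H(\theta)=\sum_{i=1}^n\psi(Y_iX_i\cdot\theta)\,X_iX_i^\top,\qquad \psi=-(\log\Phi)''.$$

Its condition number is $L/m\in[1,\infty]$, where

$$L=\sup_{\theta\in\mathbb R^p}\lambda_{\max}(H(\theta)),\qquad m=\inf_{\theta\in\mathbb R^p}\lambda_{\min}(H(\theta)).$$

Let $w(x)=\Phi(-|x\cdot\beta|)\in(0,\frac12]$ be the probability of the less likely label at $x$, and put

$$h=\mathbb E\,w(X),\qquad \mu=\lambda_{\min}\big(\mathbb E[w(X)XX^\top]\big).$$

Both numbers lie in $(0,\frac12]$, because $\mathbb E XX^\top=\mathrm{Id}$.

To compute $\mu$, let $h_k=\mathbb E[\Phi(-|\beta_0+\gamma_0Z|)Z^k]$, so that $h_0=h$. Rotate $\beta'$ onto the first axis. Then $\mathbb E[w(X)XX^\top]$ is block diagonal, with blocks $\begin{pmatrix}h_0&h_1\\h_1&h_2\end{pmatrix}$ and $h_0\,\mathrm{Id}_{d-1}$. The least eigenvalue of the first block is at most $h_0$, so

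$$\mu=\frac{h_0+h_2}{2}-\Big(\frac{(h_0-h_2)^2}{4}+h_1^2\Big)^{1/2}.$$

This is the constant $m^*_{\beta_0,\gamma_0}$ of [1].

### Previous results

The main results of Chak, Rico and Zanella [1] are the following, as $n,d\to\infty$.

**(A)** [1, Proposition 2] There are $C_h\in(0,1)$ and $\kappa^*<\infty$, depending only on $h$, such that $\mathbb P(L/m>\kappa^*)\to0$ whenever $d/n\to r\in[0,C_h]$.

**(B)** [1, Theorem 3] If $d/n\to0$, then $\mathbb P\big(L/m\le(1+\delta)\pi/(2\mu)\big)\to1$ for every $\delta>0$.

Their proof of (A) first bounds a Tukey depth using Rademacher complexity. It combines this with a variant of a small-ball lemma of Lecué and Mendelson [2], which requires a VC-dimension estimate from [3].

Their proof of (B) is separate. It establishes a uniform law of large numbers using truncation, symmetrization, the Sauer–Shelah lemma, a maximal inequality, the inequalities of Bernstein and Bousquet, and a net. Both proofs also cite a concentration theorem for the largest singular value of a Gaussian matrix.

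I know of no other proof of (A) or (B). The related Hessian bounds for logistic regression in [3, 4] are local in $\theta$.

### What is new

Throughout, put

$$\rho=p/n,\qquad \Delta=\rho\log(e/\rho)\ \ge\ \rho .$$

**Theorem.**

**(a)** If $\Delta\le h/4$, then

$$\mathbb P\Big(\frac Lm>\frac{1000}{h^3}\Big)\le e^{-nh/32}.$$

**(b)** For every $\varepsilon\in(0,\mu/2)$,

$$\mathbb P\Big(\frac Lm>\frac{\pi}{2(\mu-2\varepsilon)}\Big)\le 2e^{-n(\varepsilon^2/3-3\Delta)}.$$

Part (a) gives (A), with $\kappa^*=1000/h^3$ and with $C_h$ the solution in $(0,1)$ of $r\log(e/r)=h/5$. Part (b) gives (B): choose $\varepsilon$ so that $\mu-2\varepsilon=\mu/(1+\delta)$, and note that $\Delta\to0$.

The admissible range also grows. The proof of (A) in [1] requires $r\log(e/r)\le h^2/8$, while part (a) applies whenever $r\log(e/r)<h/4$.

The main contribution is the proof. Once the covariates are fixed, linear classifiers can produce only a fixed list of label vectors. Each of these errs independently at each point $X_i$, with probability at least $w(X_i)$. This lower bound does not depend on the classifier, so a plain union bound gives uniformity in $\theta$. No uniform law of large numbers is needed.

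Section 2 contains the whole proof. Section 3 recovers the other theorems of [1] and discusses sharpness.

## 2. Proof of the Theorem

Besides Markov's inequality, we use three classical facts.

**(F1)** The function $\psi$ is decreasing, with $0<\psi<1$ and $\psi(0)=2/\pi$ (Sampford [5]). This calculus fact is also the starting point of [1].

**(F2)** Any $n$ hyperplanes cut $\mathbb R^p$ into at most $\sum_{k\le p}\binom nk\le\rho^{-p}(1+\rho)^n\le e^{n\Delta}$ open regions. Indeed, adding one hyperplane at a time shows that the maximal number of regions satisfies $R(n,p)\le R(n-1,p)+R(n-1,p-1)$.

**(F3)** For $0<\eta\le1$, the unit sphere of $\mathbb R^p$ contains an $\eta$-net of at most $(3/\eta)^p$ points. This is the usual volume bound [6, §4.2].

### Step 1. A Chernoff bound for all classifiers at once

Let $I_\theta=\{i:Y_iX_i\cdot\theta\le0\}$ be the set of points misclassified by $\theta$.

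**Lemma.** Let $f:\mathbb R^p\to[0,\infty)$ be measurable, and put $a_f=\mathbb E[w(X)(1-e^{-f(X)})]$. For every real $t$,

$$\mathbb P\Big(\min_\theta\sum_{i\in I_\theta}f(X_i)\le nt\Big)\le e^{n(\Delta+t)}(1-a_f)^n\le e^{n(\Delta+t-a_f)}.$$

*Proof.* A small perturbation of $\theta$ can only shrink $I_\theta$, and every $X_i$ is nonzero. So we may restrict the minimum to those $\theta$ with $X_i\cdot\theta\ne0$ for all $i$. We may also take $\theta$ rational, which settles measurability. For such $\theta$,

$$I_\theta=\{i:Y_i\ne\sigma_i\},\qquad\text{where }\sigma_i=\operatorname{sign}(X_i\cdot\theta).$$

Condition on $X_1,\dots,X_n$. By (F2), the possible sign vectors $\sigma$ now form a fixed set of size at most $e^{n\Delta}$. For each such $\sigma$, the events $\{Y_i\neq\sigma_i\}$ are independent, with probabilities $q_i=\Phi(-\sigma_iX_i\cdot\beta)\ge w(X_i)$. Markov's inequality gives

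$$
\begin{aligned}
\mathbb P\Big(\sum_{i:\,Y_i\ne\sigma_i}f(X_i)\le nt\ \Big|\ X_1,\dots,X_n\Big)
&\le e^{nt}\prod_{i=1}^n\big(1-q_i(1-e^{-f(X_i)})\big)\\
&\le e^{nt}\prod_{i=1}^n\big(1-w(X_i)(1-e^{-f(X_i)})\big).
\end{aligned}
$$

The last product does not depend on $\sigma$, and its factors are i.i.d. with mean $1-a_f$. Sum over $\sigma$ and take expectations. ∎

### Step 2. One direction

Fix a unit vector $v$. Then $U=X\cdot v$ has the law of $a+bZ$ for some $a,b$ with $a^2+b^2=1$. Hence $\mathbb EU^4=a^4+6a^2b^2+3b^4\le3$. For $\tau>-\frac12$ and $c=1+2\tau b^2$, a Gaussian integral and the inequality $e^x\ge1+x$ give

$$\mathbb E e^{-\tau U^2}=\big(c\,e^{2\tau a^2/c}\big)^{-1/2}\le(c+2\tau a^2)^{-1/2}=(1+2\tau)^{-1/2}.\tag{1}$$

We draw two consequences. First, for $\tau>0$ define

$$g(\tau)=\inf_{|v|=1}\mathbb E\big[w(X)\big(1-e^{-\tau(X\cdot v)^2}\big)\big].$$

Since $0<w\le\frac12$,

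$$g(\tau)\ge h-(8\tau)^{-1/2}\qquad\text{and}\qquad g(\tau)\ge\mu\tau-\tfrac34\tau^2.\tag{2}$$

The first bound follows from (1). The second follows from $1-e^{-x}\ge x-x^2/2$ for $x\ge0$ and from $\mathbb EU^4\le3$.

Second, let $S=\frac1n\sum_iX_iX_i^\top$ and $s=(1+\varepsilon)^2$, where $\varepsilon>0$. Markov's inequality and (1), with $1+2\tau=1/s$, give

$$\mathbb P(v^\top Sv>s)\le(se^{1-s})^{n/2}\le e^{-n\varepsilon^2/2}.\tag{3}$$

The last step uses $\log s\le2\varepsilon$.

### Step 3. All directions

Let $M_\theta=\frac1n\sum_{i\in I_\theta}X_iX_i^\top$, so that $0\preceq M_\theta\preceq S$. As in [1], fact (F1) gives

$$\tfrac2\pi M_\theta\preceq\tfrac1nH(\theta)\preceq S.\tag{4}$$

Fix $\tau,\varepsilon>0$ and $t\in(0,1]$, and keep $s=(1+\varepsilon)^2$. By (F3), the unit sphere has a $\rho^2$-net $N$ with $|N|\le(3/\rho^2)^p\le e^{2n\Delta}$. Consider the event

$$\mathcal E=\big\{\,v^\top M_\theta v\ge t\ \text{ and }\ v^\top Sv\le s\ \text{ for all }v\in N,\ \theta\in\mathbb R^p\,\big\}.$$

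For each $v\in N$, apply (3), and apply the Lemma with $f(x)=\tau(x\cdot v)^2$ and with $\tau t$ in place of $t$. A union bound gives

$$\mathbb P(\mathcal E^c)\le e^{n(3\Delta+\tau t-g(\tau))}+e^{n(2\Delta-\varepsilon^2/2)}.\tag{5}$$

To pass from the net to eigenvalues, let $0\preceq A\preceq S$, and let $u$ be a unit eigenvector of $A$ with eigenvalue $\alpha$. Choose $v\in N$ with $|v-u|\le\rho^2$. Then

$$|v^\top Av-\alpha|=\big|(v-u)^\top(A-\alpha\,\mathrm{Id})(v-u)\big|\le\rho^4\|S\|,$$

where $\|S\|=\lambda_{\max}(S)$. On $\mathcal E$, the choice $A=S$ yields $(1-\rho^4)\|S\|\le s$. The choice $A=M_\theta$ yields $\lambda_{\min}(M_\theta)\ge t-\rho^4\|S\|$. By (4) and $t\le s$, we conclude that on $\mathcal E$,

$$\frac{\pi m}{2L}\ \ge\ \frac{t}{\|S\|}-\rho^4\ \ge\ \frac{t}{(1+\varepsilon)^2}-2\rho^4.\tag{6}$$

### Step 4. Two choices of parameters

**Part (a): large $\tau$.** We have $\rho\le\Delta\le\frac18$, so $\log(e/\rho)\ge3$. Therefore $\rho\le h/12$, and $nh\ge12p\ge24$. Take

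$$\tau=8/h^2,\qquad t=h^3/128,\qquad\varepsilon=1.$$

By the first bound in (2),

$$3\Delta+\tau t-g(\tau)\le\frac{3h}4+\frac h{16}-\frac{7h}8=-\frac h{16}.$$

Also $2\Delta-\frac12\le-\frac14$. So (5) gives $\mathbb P(\mathcal E^c)\le2e^{-nh/16}\le e^{-nh/32}$. On $\mathcal E$, inequality (6) and $h\le\frac12$ give

$$\frac{\pi m}{2L}\ge\frac{h^3}{512}-\frac{h^3}{12^4}\ge\frac{h^3}{600}.$$

Hence $L/m\le300\pi/h^3<1000/h^3$.

**Part (b): small $\tau$.** We may assume $\varepsilon^2>9\Delta$, since otherwise the claim is trivial. In particular $\varepsilon^2\ge\rho^4$. Take

$$\tau=2\varepsilon/3,\qquad t=\mu-\varepsilon.$$

By the second bound in (2), $\tau t-g(\tau)\le-\tau\varepsilon+\frac34\tau^2=-\varepsilon^2/3$. So (5) gives $\mathbb P(\mathcal E^c)\le2e^{-n(\varepsilon^2/3-3\Delta)}$. On $\mathcal E$, inequality (6) and $\mu\le\frac12$ give

$$\frac{\pi m}{2L}\ge(\mu-\varepsilon)(1-2\varepsilon)-2\varepsilon^2\ge\mu-2\varepsilon.$$

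This proves the Theorem. ∎

## 3. Complements

Nothing in this section is needed for the Theorem.

**Finiteness of the condition number.** Corollary 1 of [1] states that $L/m<\infty$ with probability at least $1-e^{-cn}$, provided $\rho+\sqrt{2\Delta}$ stays below $h$ by a fixed margin. That hypothesis implies $\Delta<h^2/2\le h/4$. So part (a) contains the corollary, with $c=h/32$. It also upgrades finiteness to a uniform bound on that whole range.

**Tukey depth.** Let $s^*=\min_\theta|I_\theta|$. Theorem 2 of [1] states that, for every $\varepsilon>0$, we have $s^*\ge n(h-\varepsilon-\sqrt{2\Delta})$ with probability at least $1-e^{-2n\varepsilon^2}$. This follows from the Lemma with constant $f$.

The function $\tau\mapsto\log(1-h+he^{-\tau})$ has second derivative at most $\frac14$, so it is at most $-\tau h+\tau^2/8$ (Hoeffding's lemma). For $u>0$, apply the Lemma with $f\equiv\tau=4u$ and $t=\tau(h-u)$:

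$$\mathbb P\big(s^*\le n(h-u)\big)\le e^{n(\Delta-\tau u+\tau^2/8)}=e^{n(\Delta-2u^2)}.$$

Taking $u=\varepsilon+\sqrt{\Delta/2}$ proves that theorem with the term $\sqrt{2\Delta}$ halved.

**Fixed designs.** The deterministic Theorem 1 of [1] already has a short proof, which we recall for completeness. Let $m_0=\min_\theta\lambda_{\min}(M_\theta)$, a minimum over finitely many matrices. For arbitrary data,

$$\tfrac2\pi\,m_0\le m/n\le m_0.\tag{7}$$

The lower bound is (4). For the upper bound, $\psi<1$ and $\psi(+\infty)=0$ give $\limsup_{c\to\infty}v^\top H(c\theta)v\le n\,v^\top M_\theta v$ for all $\theta$ and $v$.

Thus $m>0$ if and only if $(X_i)_{i\in I_\theta}$ spans $\mathbb R^p$ for every $\theta$. When any $p$ of the $X_i$ span $\mathbb R^p$, this is equivalent to $s^*>d$. Finally, each $I_\theta$ has at least $s^*$ elements, so (4) gives

$$\frac Lm\le\frac\pi2\cdot\frac{\lambda_{\max}\big(\sum_{i}X_iX_i^\top\big)}{\min_{|I|=s^*}\lambda_{\min}\big(\sum_{i\in I}X_iX_i^\top\big)}.$$

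**Sharpness.** Return to the random design, with $\beta\ne0$. Then $\mathbb P(i\in I_\beta\mid X_i)=w(X_i)$ almost surely. This has two consequences.

First, $|I_\beta|$ is binomial with parameters $n$ and $h$. If $d/n\to r>h$, then $|I_\beta|<p$ with probability tending to one, and then $m=0$ by (7). Part (a) allows $r$ of order $h/\log(1/h)$, so its range is optimal up to the logarithm.

Second, let $v$ be a unit eigenvector of $\mathbb E[w(X)XX^\top]$ with eigenvalue $\mu$. By (7), Chebyshev's inequality and $\mathbb EU^4\le3$,

$$m/n\le v^\top M_\beta v=\mu+o_{\mathbb P}(1).$$

The intercept entry of $H(0)$ shows that $L\ge2n/\pi$. Hence $L/m\ge2/(\pi\mu)-o_{\mathbb P}(1)$.

Now take $\beta_0=0$ and let $\gamma_0\to\infty$. For $k=0,2$,

$$\gamma_0^{k+1}h_k\to(2\pi)^{-1/2}\int_{\mathbb R}\Phi(-|z|)z^k\,dz\in(0,\infty).$$

So $\mu\le h_2=O(h^3)$, and the order $h^{-3}$ in part (a) cannot be improved.

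## Credit for the ideas

The comparison (4) is due to [1]. The pointwise optimality of the Bayes classifier, $q_i\ge w(X_i)$, is also used there, to evaluate population expectations. Here it is applied inside a conditional Laplace transform, which is what removes the need for empirical-process theory.

Counting sign patterns of fixed points to handle random labels goes back at least to Cover [7]. Combining a net with Chernoff bounds is standard in random matrix theory [6]. Laplace-transform bounds like (1) are used for least eigenvalues in, for example, [8].
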